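\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ha}{\widehat{\alpha}}

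\title[A short proof of convergence with controlled volatility]{A short proof of quantitative convergence for displacement monotone mean field games with controlled volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson and Tangpi showed that, in displacement monotone games where the drift and both volatilities are controlled, open-loop Nash equilibria converge to the mean field equilibrium with mean square error $O(1/N)$ for each player. We give a shorter and more elementary proof. One stability estimate is applied first to all players together, and then to a single player with the measure frozen. The second application makes uniqueness and exchangeability of Nash equilibria unnecessary. A telescoping sum replaces the weak error expansion on Wasserstein space. We also supply three steps which are needed for the theorem in its full generality and are not covered by the original argument.
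\end{abstract}

\maketitle

\section{Introduction}

Suppose that each of $N$ players steers a state in $\R^n$ by an $\R^k$-valued open-loop control, according to
\begin{equation}\label{dyn}
dX^i_t=b(X^i_t,\alpha^i_t,m^N_{\bX_t})\,dt+\sigma(X^i_t,\alpha^i_t,m^N_{\bX_t})\,dW^i_t+\sigma^0(X^i_t,\alpha^i_t,m^N_{\bX_t})\,dW^0_t,\qquad X^i_0=\xi^i,
\end{equation}
where $m^N_{\bx}=\frac1N\sum_j\delta_{x^j}$, and that player $i$ pays
\begin{equation}\label{cost}
\E\bigg[\int_0^TL(X^i_t,\alpha^i_t,m^N_{\bX_t})\,dt+G(X^i_T,m^N_{\bX_T})\bigg].
\end{equation}
In the associated mean field game \cite{HMC,LL}, a single player responds to a given flow of measures. At equilibrium, this flow is the law of her own state given the common noise $W^0$. The convergence problem asks how close the Nash equilibria of the first game are to the equilibrium of the second.

\subsection{Our results}
The main theorem of Jackson and Tangpi \cite[Theorem 2.23]{JT} states that, under displacement monotonicity,
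\[
\E\Big[\sup_{t\le T}|X^{N,i}_t-X^i_t|^2\Big]\le \frac CN\qquad\text{for every player } i.
\]
Here $X^{N,i}$ is the Nash state, and $X^i$ is the mean field state driven by the same noise. The same rate holds for the controls when the minimizer of the Hamiltonian is regular. We reprove both assertions, with no added hypothesis, as Theorem \ref{thm:main}. We keep the coupling and the Lyapunov function of \cite{JT}, and make two simplifications.

\medskip\noindent\textbf{No uniqueness and no symmetry.}
Displacement monotonicity controls a sum over the players. To isolate one player, \cite{JT} proves that the Nash equilibrium is unique for large $N$, using the theory of \cite{PW}, and then deduces that it is exchangeable \cite[Lemmas 3.11 and 3.12]{JT}. We drop both lemmas. The estimate that controls the sum also controls each term, once the error is split differently.

\medskip\noindent\textbf{No weak error expansion.}
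In \cite[Lemma 3.13]{JT}, the sampling error is bounded by converting Lions derivatives into linear functional derivatives and applying the proof of a theorem of \cite{CST} to a functional and to its square. We use a telescoping sum and the definition of the Lions derivative.

\medskip
Lemmas \ref{lem:stab}--\ref{lem:lln} and subsection \ref{ss:proof} replace Lemmas 3.10--3.13 and Proposition 3.16 of \cite{JT}. The rest of the proof deals with three points which are not treated there.
\begin{enumerate}
\item If the dynamics depend on the measure, the adjoint equation of a player involves her adjoint processes for the other players' states. These terms are absent from \cite[(3.2)]{JT}. Lemma \ref{lem:fbsde} shows that they are small.
\item The textbook maximum principle for controlled volatility assumes convexity in the control, which is not among the hypotheses. Appendix \ref{app} proves it without convexity.
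\item The sampling error is not linear in the second moment of the measure (Remark \ref{rem:square}), and under common noise this moment is random. Lemma \ref{lem:moment} shows that it is square integrable.
\end{enumerate}
These steps are not a price of the simplification, since the same points arise in the original argument. We do not discuss the other results of \cite{JT}.

\subsection{Comparison with the literature}
Convergence without rates was established by compactness in \cite{Fischer,Lacker}, and rates were derived from the master equation in \cite{CDLL}. Lauri\`ere and Tangpi \cite{LT} combined the maximum principle with Sznitman's coupling \cite{Sznitman}, and \cite{JT} brought displacement monotonicity into that scheme. The later works \cite{CJR,JM} reach closed-loop equilibria, with uncontrolled volatility. Bayraktar and Horikawa \cite{BH} allow controlled volatility together with interaction through the controls, and bound the error averaged over the players. The proof in \cite{JT} is the only earlier proof of Theorem \ref{thm:main} that we know.

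Most of our tools have a history. Lemma \ref{lem:stab} is a form of the monotonicity estimate of Hu and Peng \cite{HP} and Peng and Wu \cite{PW}. Lemma \ref{lem:freeze} is a version of the known fact that displacement monotonicity implies convexity in the state \cite{GMMZ,MM}; our contribution is to use it in place of exchangeability. Off-diagonal adjoint processes are estimated in \cite{LT}. The interpolation in Lemma \ref{lem:lln} is of the kind used in \cite{CST,JoTse}, and a bound of the same shape is \cite[Lemma B.1]{CLRW}.

Lemma \ref{lem:moment} borrows the resampling of Brownian increments from Geiss and Ylinen \cite{GY}, and the localization to events of the common noise from \cite{ARY}. Related moment bounds, for a forward volatility which does not depend pointwise on $Z$, are in \cite{RSZ}. Finally, convexity of the set of velocities is a known way to avoid the second order adjoint process of \cite{Peng}; see for instance \cite{BB}. In Appendix \ref{app} we deduce such convexity from the differentiability of the Hamiltonian.

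\subsection{Proof strategy and the role of displacement monotonicity}
The maximum principle turns both games into forward-backward systems governed by one vector field $A$. Let $\Theta^{N,i}$ and $\Theta^i$ denote their solutions, $m^N$ the empirical measure of the Nash states, and $m$ the mean field flow. For any flow $\mu$,
\[
A(\Theta^{N,i},m^N)-A(\Theta^i,m)=\big[A(\Theta^{N,i},m^N)-A(\Theta^i,\mu)\big]+\big[A(\Theta^i,\mu)-A(\Theta^i,m)\big].
\]
The stability estimate says that if the first bracket is monotone, then $\Theta^{N,i}-\Theta^i$ is controlled by the second. Take first for $\mu$ the empirical measure of the $X^j$. The first bracket is then monotone after summing over $i$, and we learn that the two empirical measures are close. Now take $\mu=m^N$. The first bracket is monotone for each $i$ separately, because the measure is frozen, and the second is small by the first step.

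\subsection{Outline of the paper}
Section \ref{sec:results} gives the setting and the theorem, and Section \ref{sec:proof} gives the proof. The maximum principle is proved in Appendix \ref{app}.

\section{Preliminaries and main result}\label{sec:results}

\subsection{Notation and calculus on the space of measures}
Vectors and matrices carry the Euclidean norm $|\cdot|$ and inner product ``$\cdot$''. We write $\cW_1,\cW_2$ for the Wasserstein distances on $\cP_2(\R^n)$, and $M_2(\mu)=\int|x|^2\mu(dx)$. Lipschitz continuity in the measure refers to $\cW_2$ unless stated otherwise.

The Lions derivative $D_mU$ of $U:\cP_2(\R^n)\to\R$ is defined by requiring that $\zeta\mapsto U(\cL(\zeta))$ have Fr\'echet gradient $D_mU(\cL(\zeta),\zeta)$ in $L^2$. The Lions derivative of $D_mU(\cdot,y)$ is denoted by $D_{mm}U$. A function is $C^1$ if all its first derivatives exist and are jointly continuous. The definition gives $D_{x^j}[U(m^N_\bx)]=\frac1ND_mU(m^N_\bx,x^j)$ and, with $\zeta_s=(1-s)\zeta_0+s\zeta_1$,
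\begin{equation}\label{ftc}
U(\cL(\zeta_1))-U(\cL(\zeta_0))=\int_0^1\E\big[D_mU(\cL(\zeta_s),\zeta_s)\cdot(\zeta_1-\zeta_0)\big]\,ds .
\end{equation}
In particular, if $|D_mU|\le K$, then $U$ is $K$-Lipschitz for $\cW_1$.

We also recall the basic estimate for backward equations. Suppose that $dY_s=\phi_s\,ds+d\mathcal M_s$, where all terms are square integrable and $\mathcal M$ is a continuous martingale with $\operatorname{tr}d\langle\mathcal M\rangle_s\ge|Z_s|^2ds$. If $\E|\phi_s|^2\le K\,\E|(Y_s,Z_s)|^2+q(s)$, then
\begin{equation}\label{energy}
\E|Y_t|^2+\E\int_t^T|(Y_s,Z_s)|^2ds\le C\Big(\E|Y_T|^2+\int_t^Tq(s)\,ds\Big).
\end{equation}
The constant depends only on $K$ and $T$, and not on the dimension. To see this, apply It\^o's formula to $|Y|^2$, use $2|Y||\phi|\le2K|Y|^2+|\phi|^2/(2K)$, and conclude by Gronwall's lemma.

\subsection{The stochastic differential games}
Let $\xi^1,\xi^2,\dots$ have law $m_0\in\cP_2(\R^n)$, and let $W^0,W^1,\dots$ be $d$-dimensional Brownian motions on $[0,T]$. All of these are independent. Let $\bbF^N$ be the augmented filtration of $W^0$ and $(\xi^i,W^i)_{i\le N}$, and let $\bbF^0=(\cF^0_t)$ be that of $W^0$. In the $N$-player game, admissible controls are $\bbF^N$-progressive and lie in $L^2(dt\otimes d\bP)$. A \emph{Nash equilibrium} is a tuple $(\alpha^{N,i})_{i\le N}$ of admissible controls such that no player can lower her cost \eqref{cost} by changing only her own control. We denote its states by $\bX^N=(X^{N,i})_{i\le N}$, and put $m^N_t=m^N_{\bX^N_t}$.

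For the mean field game, write $(\xi,W)=(\xi^1,W^1)$ and $\bbF=(\cF_t)=\bbF^1$. Let $m$ be a continuous $\bbF^0$-adapted flow in $\cP_2(\R^n)$, and consider \eqref{dyn}--\eqref{cost} for one player, with $m_t$ in place of the empirical measure. The pair $(m,\alpha)$ is a \emph{mean field equilibrium} (MFE) if $\alpha$ is optimal for this problem and its state $X$ satisfies $\cL(X_t\mid\cF^0_t)=m_t$ for all $t$. For $\cF_t$-measurable variables, conditioning on $\cF^0_t$ is the same as conditioning on the whole path $W^0$.

An $\bbF$-progressive process is a functional of $(\xi,W,W^0)$. Its \emph{$i$-th copy}, marked by a superscript $i$, is the same functional of $(\xi^i,W^i,W^0)$. Given $W^0$, the variables $X^i_t$ are i.i.d.\ with law $m_t$. We put $\ov m^N_t=\frac1N\sum_{i\le N}\delta_{X^i_t}$.

\subsection{Main result}
We collect the coefficients in one matrix $f=(b,\sigma,\sigma^0)\in\R^{n\times(1+2d)}$, and the dual variables in $p=(y,z)\in\R^n\times\R^{n\times2d}$. Thus $z$ stands for the pair $(z,z^0)$ of \cite{JT}. With $\theta=(x,p)$, define
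\begin{gather*}
h(x,a,p,\mu)=f(x,a,\mu)\cdot p+L(x,a,\mu),\qquad H(\theta,\mu)=\inf_{a\in\R^k}h(x,a,p,\mu),\\
A=(D_xH,-D_pH),\qquad g=D_xG .
\end{gather*}

\begin{assumption}[Regularity]\label{a:reg}
The function $f$ is $C^1$ with bounded derivatives. The functions $L$, $H$ and $G$ are $C^1$, and their first derivatives, including those in the measure, are Lipschitz in all arguments.
\end{assumption}

\begin{assumption}[Displacement monotonicity]\label{a:mon}
There is $c>0$ such that, for all square integrable random variables $\Theta=(X,P)$ and $\Theta'=(X',P')$,
\begin{align*}
\E\big[\big(A(\Theta,\cL(X))-A(\Theta',\cL(X'))\big)\cdot(\Theta-\Theta')\big]&\ge c\,\E|X-X'|^2,\\
\E\big[\big(g(X,\cL(X))-g(X',\cL(X'))\big)\cdot(X-X')\big]&\ge c\,\E|X-X'|^2 .
\end{align*}
The infimum defining $H(\theta,\mu)$ is attained at a unique point $\ha(\theta,\mu)$.
\end{assumption}

\begin{assumption}[Smoothness in the measure]\label{a:smooth}
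The derivatives $D_mA$, $D_{mm}A$, $D_mg$ and $D_{mm}g$ exist and are uniformly bounded.
\end{assumption}

The first two assumptions are Assumptions 2.17 and 2.19 of \cite{JT}. The third is implied by Assumption 2.20 there, which also asks for Lipschitz continuity of these derivatives.

\begin{theorem}[Jackson--Tangpi]\label{thm:main}
Let Assumptions \ref{a:reg}--\ref{a:smooth} hold. Let $(m,\alpha)$ be an MFE, and for each $N$ let $(\alpha^{N,i})_{i\le N}$ be a Nash equilibrium. Then there is $C$ such that, for all $N$ and all $i\le N$,
\begin{equation}\label{mainx}
\E\Big[\sup_{t\le T}|X^{N,i}_t-X^i_t|^2\Big]\le\frac CN .
\end{equation}
If moreover $\ha$ is Lipschitz, and $D_m\ha$ and $D_{mm}\ha$ exist and are uniformly bounded, then also
\begin{equation}\label{maina}
\E\int_0^T|\alpha^{N,i}_t-\alpha^i_t|^2\,dt\le\frac CN .
\end{equation}
\end{theorem}

\section{Proof of the main convergence result}\label{sec:proof}

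The hypotheses of Theorem \ref{thm:main} are in force throughout. In this section, $C$ denotes constants which depend only on the coefficients, $T$ and the MFE. Put $\sW^i=(W^i,W^0)$ and $B^i_t=(t,\sW^i_t)$, so that \eqref{dyn} reads $dX^i=f\,dB^i$. We omit the superscript for the mean field player.

All our systems have the same form. Let $\Theta=(X,Y,Z)$ and $F=(F^x,F^p)$ be square integrable progressive processes. We say that $\Theta$ \emph{has data} $(F,\Gamma)$ with respect to $\sW$ if
\begin{equation}\label{data}
dX_s=-F^p_s\,dB_s,\qquad dY_s=-F^x_s\,ds+Z_s\,d\sW_s+dM_s,\qquad Y_T=\Gamma,
\end{equation}
where $M$ is a continuous square integrable martingale orthogonal to $\sW$. We write
\[
\|(F,\Gamma)\|^2=\E\bigg[\int|F_s|^2ds+|\Gamma|^2\bigg],\qquad \|\Theta\|=\|(\Theta,X_T)\|,\qquad \bA(\Theta,\mu)=\big(A(\Theta,\mu),\,g(X_T,\mu_T)\big).
\]
The integral is over the time interval under consideration, which is $[0,T]$ by default.

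\subsection{The stochastic maximum principle}
Fix $N$ and $i$. Player $i$ influences every state, so she has an adjoint process $P^{ij}=(Y^{ij},Z^{ij})$ for each $j\le N$. Put
\[
\cH_t(\bx)=L(x^i,\alpha^{N,i}_t,m^N_\bx)+\sum_jf(x^j,\alpha^{N,j}_t,m^N_\bx)\cdot P^{ij}_t,\qquad \cG(\bx)=G(x^i,m^N_\bx).
\]
The adjoint processes are defined by
\begin{equation}\label{adjoint}
dY^{ij}_t=-D_{x^j}\cH_t(\bX^N_t)\,dt+Z^{ij}_t\,d\sW^j_t+dM^{ij}_t,\qquad Y^{ij}_T=D_{x^j}\cG(\bX^N_T),
\end{equation}
where $M^{ij}$ is a stochastic integral against $(W^l)_{l\ne0,j}$. This is a linear backward equation with bounded coefficients and square integrable source terms, so it has a unique square integrable solution. Set $\Theta^{N,i}=(X^{N,i},P^{ii})$. The same construction with one player, and with $m_t$ in place of $m^N_\bx$, defines $\Theta=(X,Y,Z)$ for the MFE.

\begin{proposition}\label{prop:smp}
Almost everywhere, $\alpha^{N,i}=\ha(\Theta^{N,i},m^N)$ and $\alpha=\ha(\Theta,m)$.
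\end{proposition}

When $h$ is convex in $a$, this is the usual necessary condition of \cite[Chapter 2]{CD}. Appendix \ref{app} proves it under our assumptions.

\begin{lemma}\label{lem:fbsde}
With respect to $\sW^i$, the copy $\Theta^i$ has data $\bA(\Theta^i,m)$, with $M=0$. The process $\Theta^{N,i}$ has data $\bA(\Theta^{N,i},m^N)+\br^i$, where $\br^i$ does not enter the forward equation and
\[
\|\br^i\|^2\le\frac{CS}{N^2},\qquad S:=1+\max_j\|\Theta^{N,j}\|^2 .
\]
\end{lemma}

\begin{proof}
For fixed $a$, the function $h-H$ is nonnegative and vanishes wherever $a=\ha$. At such points its derivatives in the states and in $p$ vanish. By Proposition \ref{prop:smp}, we may therefore replace $f$ by $D_pH$ in the forward equations, and $h$ by $H$ in the adjoint equations. This proves the claim for $\Theta$, and hence for its copies. For the $N$-player game it gives
\[
D_{x^j}\cH=\rho^j+\begin{cases}D_xH(\Theta^{N,i},m^N),&j=i,\\ D_xf(X^{N,j},\alpha^{N,j},m^N)^\top P^{ij},&j\ne i,\end{cases}
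\qquad Y^{ij}_T=\gamma^j+1_{\{j=i\}}\,g(X^{N,i}_T,m^N_T),
\]
where $\gamma^j=\frac1ND_mG(X^{N,i}_T,m^N_T,X^{N,j}_T)$ and
\[
\rho^j=\kappa^j+\frac1N\sum_{l\ne i}D_mf(X^{N,l},\alpha^{N,l},m^N,X^{N,j})^\top P^{il},\qquad \kappa^j=\frac1ND_mH(\Theta^{N,i},m^N,X^{N,j}).
\]
Thus $\br^i=((\rho^i,0),\gamma^i)$. Let $\Pi=(P^{il})_{l\ne i}$. Since $D_mH$ and $D_mG$ grow at most linearly and $D_mf$ is bounded,
\[
\|(\kappa^j,\gamma^j)\|^2\le\frac{CS}{N^2},\qquad |\rho^j|^2\le2|\kappa^j|^2+\frac CN|\Pi|^2 .
\]
The drift of $(Y^{ij})_{j\ne i}$ therefore has squared norm at most $C|\Pi|^2+C\sum_j|\kappa^j|^2$. By \eqref{energy}, $\E\int_0^T|\Pi|^2dt\le CS/N$. The last display, with $j=i$, now bounds $\br^i$.
\end{proof}

\subsection{Technical lemmas}

\subsubsection{Two consequences of monotonicity}

\begin{lemma}[Stability]\label{lem:stab}
Suppose that a process $\Theta=(X,Y,Z)$ has data $(F,\Gamma)+\mathbf e$ on $[t,T]$, and that for almost every $s\in[t,T]$,
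\begin{equation}\label{hyp}
\begin{aligned}
\E[F_s\cdot\Theta_s]&\ge c\,\E|X_s|^2,&\qquad \E|F_s|^2&\le K\,\E|\Theta_s|^2,\\
\E[\Gamma\cdot X_T]&\ge c\,\E|X_T|^2,&\qquad \E|\Gamma|^2&\le K\,\E|X_T|^2 .
\end{aligned}
\end{equation}
Then there are $C_1,C_2>0$, depending only on $c,K,T$, such that
\[
\E|Y_t|^2+\|\Theta\|^2\le C_1\E[X_t\cdot Y_t]+C_2\|\mathbf e\|^2 .
\]
The same holds, with the same constants, for a finite family of processes, each with its own $\sW$, if the hypotheses and the conclusion are summed over the family.
\end{lemma}

\begin{proof}
Let $v=\E|Y_t|^2+\|\Theta\|^2$ and $u=\|(X,X_T)\|^2$. By \eqref{energy}, $v\le C(u+\|\mathbf e\|^2)$. It\^o's formula for $X\cdot Y$ and the Cauchy--Schwarz inequality give
\[
\E[X_t\cdot Y_t]\ge\E\bigg[\int_t^TF_s\cdot\Theta_s\,ds+\Gamma\cdot X_T\bigg]-\|\mathbf e\|\,\|\Theta\|\ge cu-\|\mathbf e\|\sqrt v .
\]
Eliminate $u$ and apply Young's inequality. For a family, apply \eqref{energy} to the vector of all backward components, and sum It\^o's formula over the family.
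\end{proof}

\begin{lemma}[Freezing the measure]\label{lem:freeze}
For all $\theta=(x,p)$, $\theta'=(x',p')$ and $\mu\in\cP_2(\R^n)$,
\[
\big(A(\theta,\mu)-A(\theta',\mu)\big)\cdot(\theta-\theta')\ge c|x-x'|^2,\qquad \big(g(x,\mu)-g(x',\mu)\big)\cdot(x-x')\ge c|x-x'|^2 .
\]
\end{lemma}

\begin{proof}
In Assumption \ref{a:mon}, take $(\Theta,\Theta')=(\theta,\theta')$ on an event of probability $\varepsilon$. Elsewhere take $\Theta=\Theta'=(\eta,0)$, with $\eta\sim\mu$ independent of the event. Divide by $\varepsilon$ and let $\varepsilon\to0$. Both $\cL(X)$ and $\cL(X')$ tend to $\mu$ in $\cW_2$.
\end{proof}

\subsubsection{The sampling error}

\begin{lemma}\label{lem:lln}
Let $U:\cP_2(\R^n)\to\R$ satisfy $|D_mU|,|D_{mm}U|\le K$. Fix $\eta^1\in\R^n$, and let $\eta^2,\dots,\eta^N$ be i.i.d.\ with law $\mu$. Then, with $C$ depending only on $K$,
\[
\E|U(m^N_{\eta})-U(\mu)|^2\le C\bigg(\frac{|\eta^1|^2+M_2(\mu)}{N}+\frac{M_2(\mu)^2}{N^2}\bigg).
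\]
\end{lemma}

\begin{proof}
Put
\[
\mu_j=\frac1N\sum_{l\le j}\delta_{\eta^l}+\Big(1-\frac jN\Big)\mu,\qquad I_j=U(\mu_j)-U(\mu_{j-1}),\qquad w_j=\int|\eta^j-y|\,\mu(dy).
\]
Then $U(m^N_\eta)-U(\mu)=\sum_jI_j$, and $\E w_j^2\le2M_2(\mu)$ for $j\ge2$. To pass from $\mu_{j-1}$ to $\mu_j$, move the mass $\mu/N$ to $\eta^j$ along straight lines. The intermediate measures stay within $\cW_1$-distance $w_j/N$ of $\mu_{j-1}$. Since $U$ and $D_mU(\cdot,y)$ are $K$-Lipschitz for $\cW_1$, formula \eqref{ftc} gives
\[
|I_j|\le\frac{Kw_j}{N},\qquad \Big|I_j-\frac1N\int\Phi_j(\eta^j,y)\,\mu(dy)\Big|\le\frac{Kw_j^2}{N^2},
\]
where $\Phi_j(x,y)=\int_0^1D_mU(\mu_{j-1},y+s(x-y))\cdot(x-y)\,ds$. The kernel $\Phi_j$ is antisymmetric, so its integral against $\mu\otimes\mu$ is zero. Hence, for $j\ge2$, the conditional mean $\ov I_j=\E[I_j\mid\eta^1,\dots,\eta^{j-1}]$ satisfies $|\ov I_j|\le2KM_2(\mu)/N^2$. The differences $I_j-\ov I_j$ are orthogonal, with second moments at most $2K^2M_2(\mu)/N^2$. The claim follows on writing $\sum_jI_j=I_1+\sum_{j\ge2}(I_j-\ov I_j)+\sum_{j\ge2}\ov I_j$.
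\end{proof}

We will use this with $\mu=m_t$, and so we need the following bound. It is immediate if $m$ is deterministic or $D_pH$ is bounded. In general it follows from Lemma \ref{lem:stab}.

\begin{lemma}\label{lem:moment}
The MFE satisfies $\sup_{t\le T}\E[M_2(m_t)^2]<\infty$.
\end{lemma}

\begin{proof}
Write $\E^0=\E[\,\cdot\mid W^0]$ and $R_t=1+\E^0[|X_t|^2+|Y_t|^2]\ge M_2(m_t)$. Let $\Sigma=D_zH(\Theta,m)$ be the volatility of $X$.

\smallskip\noindent\textit{Step 1 - Resampling the noise:}
Fix $s<t$ and an event $Q\in\cF^0_s$ of positive probability. On an extension of the filtered space, let $\wt\sW=(\wt W,\wt W^0)$ be an independent copy of $\sW$. Let $\sW'$ be the Brownian motion with the increments of $\wt\sW$ on $[s,t]$ and those of $\sW$ elsewhere. Obtain $(\Theta',m')$ from $(\Theta,m)$ by substituting $\sW'$ for $\sW$.

On $[t,T]$ both systems are driven by $\sW$, so $\Theta-\Theta'$ has data $\bA(\Theta,m)-\bA(\Theta',m')$. Given $(W^0,\wt W^0)$, the laws of $X_r$ and $X'_r$ are $m_r$ and $m'_r$. By Assumptions \ref{a:reg} and \ref{a:mon}, the inequalities \eqref{hyp} for $\Theta-\Theta'$ hold conditionally on $(W^0,\wt W^0)$. They therefore hold under $\bP(\cdot\mid Q)$, and under this measure $\sW$ still has Brownian increments after time $t$. Lemma \ref{lem:stab}, with $\mathbf e=0$, yields
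\[
\E\big[1_Q|Y_t-Y'_t|^2\big]\le C_1\E\big[1_Q(X_t-X'_t)\cdot(Y_t-Y'_t)\big].
\]
Given $\cF_s$, the pairs $(X_t,Y_t)$ and $(X'_t,Y'_t)$ are i.i.d. With $\check X=X_t-\E[X_t\mid\cF_s]$ and $\check Y=Y_t-\E[Y_t\mid\cF_s]$, the inequality thus reads
\begin{equation}\label{cov}
\E\big[1_Q(C_1\check X-\check Y)\cdot\check Y\big]\ge0 .
\end{equation}

\smallskip\noindent\textit{Step 2 - Bounding $Z$:}
Let $q(s,t)=\E\int_s^t(1+|\Theta_r|^2)\,dr$. The integrals $\int_s^t\Sigma\,d\sW$ and $\int_s^tZ\,d\sW$ have second moments at most $Cq(s,t)$. They differ from $\check X$ and $\check Y$ by centered time integrals, whose second moments are at most $C(t-s)q(s,t)$. By \eqref{cov} and It\^o's isometry,
\[
\E\bigg[1_Q\int_s^t(C_1\Sigma_r-Z_r)\cdot Z_r\,dr\bigg]\ge-C\sqrt{t-s}\;q(s,t).
\]
Apply this, with the same $Q$, to each interval of a partition of $[s,t]$. Summing and letting the mesh tend to zero shows that the left side is nonnegative. The sets $(s,t]\times Q$ form a semiring generating the $\bbF^0$-predictable $\sigma$-field on $(0,T]\times\Omega$, so $\E^0|Z_r|^2\le C_1\E^0[\Sigma_r\cdot Z_r]$ almost everywhere.

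As an infimum of affine functions, $H$ is concave in $z$. Hence $\Sigma\cdot Z\le D_zH(X,Y,0,m)\cdot Z$. Since $D_zH$ is Lipschitz, the Cauchy--Schwarz inequality now gives $\E^0|Z_r|^2\le CR_r$.

\smallskip\noindent\textit{Step 3 - Applying Gronwall's lemma:}
Write the equation for $\zeta=(X,Y)$ as $d\zeta=\beta\,dt+\Lambda\,dW+\Lambda^0dW^0$. By Step 2, $\E^0[|\beta|^2+|\Lambda|^2+|\Lambda^0|^2]\le CR$. Conditioning It\^o's formula for $|\zeta|^2$ on $W^0$ gives
\[
dR_t=\E^0\big[2\zeta_t\cdot\beta_t+|\Lambda_t|^2+|\Lambda^0_t|^2\big]\,dt+2\,\E^0\big[\zeta_t^\top\Lambda^0_t\big]\,dW^0_t .
\]
Both coefficients are bounded by $CR_t$, and $R_0$ is a finite constant. Localization and Gronwall's lemma give $\sup_t\E[R_t^2]<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Delta^i=\Theta^{N,i}-\Theta^i$, $\delta=\max_i\|\Delta^i\|^2$ and $\varepsilon=1/N+\delta/N^2$. We will use repeatedly that
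\begin{equation}\label{w2}
\cW_2^2(m^N_t,\ov m^N_t)\le\frac1N\sum_j|X^{N,j}_t-X^j_t|^2 .
\end{equation}

\smallskip\noindent\textit{Step 1 - The error terms:}
Conditionally on $(\xi^i,W^i,W^0)$, the value $\Theta^i_t$ is fixed, and the $X^j_t$ with $j\ne i$ are i.i.d.\ with law $m_t$. Apply Lemma \ref{lem:lln} to the coordinates of $A(\Theta^i_t,\cdot)$ and $g(X^i_T,\cdot)$, and take expectations using Lemma \ref{lem:moment}. Together with Lemma \ref{lem:fbsde}, this gives
\begin{equation}\label{errors}
\|\bA(\Theta^i,\ov m^N)-\bA(\Theta^i,m)\|^2\le\frac CN,\qquad\|\br^i\|^2\le C\varepsilon .
\end{equation}
The forward component of $\Delta^i$ starts at zero. For any flow $\mu$, the process $\Delta^i$ has data
\begin{equation}\label{split}
\underbrace{\bA(\Theta^{N,i},m^N)-\bA(\Theta^i,\mu)}_{(F^i,\Gamma^i)}\;+\;\underbrace{\bA(\Theta^i,\mu)-\bA(\Theta^i,m)+\br^i}_{\mathbf e^i}.
\end{equation}

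\smallskip\noindent\textit{Step 2 - All players together:}
Take $\mu=\ov m^N$ in \eqref{split}. Then \eqref{hyp} holds after summing over $i$. Indeed, the lower bounds are Assumption \ref{a:mon}, applied at a fixed $(s,\omega)$ to the pair $(\Theta^{N,I}_s,\Theta^I_s)$ with $I$ uniform on $\{1,\dots,N\}$. The upper bounds follow from \eqref{w2}. By Lemma \ref{lem:stab} and \eqref{errors},
\begin{equation}\label{avg}
\frac1N\sum_i\|\Delta^i\|^2\le C\varepsilon .
\end{equation}

\smallskip\noindent\textit{Step 3 - One player:}
Fix $i$ and take $\mu=m^N$ in \eqref{split}. By Lemma \ref{lem:freeze} and Lipschitz continuity, \eqref{hyp} holds for $\Delta^i$ alone. By \eqref{w2} and \eqref{avg}, we have $\|\bA(\Theta^i,m^N)-\bA(\Theta^i,\ov m^N)\|^2\le C\varepsilon$. So \eqref{errors} gives $\|\mathbf e^i\|^2\le C\varepsilon$, and Lemma \ref{lem:stab} gives $\|\Delta^i\|^2\le C\varepsilon$. Since $i$ was arbitrary,
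\[
\delta\le\frac CN+\frac{C\delta}{N^2}.
\]
As $\delta$ is finite, there is $N_0$ such that $\delta\le C/N$ for all $N\ge N_0$.

\smallskip\noindent\textit{Step 4 - States and controls:}
Let $U=D_pH$ or, under the additional hypothesis, $U=\ha$. In both cases $U$ is Lipschitz and the argument of Step 1 applies to it. Inserting $U(\Theta^i,\ov m^N)$ and using \eqref{w2}, we obtain for $N\ge N_0$
\[
\E\int_0^T|U(\Theta^{N,i}_t,m^N_t)-U(\Theta^i_t,m_t)|^2\,dt\le C\delta+\frac CN\le\frac CN .
\]
For $U=\ha$, this is \eqref{maina}. For $U=D_pH$, the difference above is the integrand of $X^{N,i}-X^i$ against $dB^i$, so \eqref{mainx} follows from Doob's inequality. For the finitely many $N<N_0$, the left sides of \eqref{mainx} and \eqref{maina} are finite, and we enlarge the constant to cover them.
\end{proof}

\begin{remark}\label{rem:square}
The bound in \cite[Lemma 3.13]{JT} has the form $C(1+M_2(\mu))/N$, which would make Lemma \ref{lem:moment} unnecessary. However, no such bound holds with $C$ depending only on $K$ and $n$, even when all $N$ points are i.i.d.

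To see this, let $\nu$ be uniform on $[0,1]^3$ and fix $N$. Every $N$-point measure $\nu'$ on the cube satisfies $\cW_1(\nu,\nu')\ge2c_0N^{-1/3}$, with $c_0>0$ an absolute constant. By duality and compactness, there are smooth $1$-Lipschitz functions $\phi_1,\dots,\phi_J$ of $\nu$-mean zero such that $\max_j\int\phi_j\,d\nu'\ge c_0N^{-1/3}$ for all these $\nu'$. The function
\[
U(\mu)=\log\bigg(\frac1J\sum_{j}\exp\int R\,\phi_j(x/R)\,\mu(dx)\bigg)
\]
satisfies the hypothesis of Lemma \ref{lem:lln} with $K=2$. If $\mu$ is uniform on $[0,R]^3$, then $U(\mu)=0$ and $M_2(\mu)=R^2$, while $U(m^N_\eta)\ge c_0RN^{-1/3}-\log J$. Letting $R\to\infty$ forces $C\ge c_0^2N^{1/3}$.
\end{remark}

\appendix

\section{The maximum principle without convexity}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:smp}]
We treat player $i$ in the $N$-player game. The proof for the MFE is the same, with one player and $m_t$ in place of $m^N_\bx$. Constants may now depend on $N$, and we omit the superscript $N$ on states and controls.

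\smallskip\noindent\textit{Step 1 - Hidden convexity:}
Fix $(x,\mu)$ and drop it from the notation. We claim that if $(v,\ell)$ is a convex combination of values of $(f,L)$, then
\begin{equation}\label{hidden}
\inf_{a\in\R^k}\Big\{|f(a)-v|^2+(L(a)-\ell)^+\Big\}=0 .
\end{equation}
Indeed, $v\cdot p+\ell-H(p)\ge0$ for all $p$. So for $\tau>0$ the function $v\cdot p+\ell-H(p)+\tau|p|^2$ has a minimizer $p$, and $\tau|p|^2\le\ell-H(0)$. For $a=\ha(p)$ we get
\[
f(a)=D_pH(p)=v+2\tau p,\qquad L(a)=H(p)-f(a)\cdot p\le\ell .
\]
Since $\tau p\to0$ as $\tau\to0$, the claim follows.

\smallskip\noindent\textit{Step 2 - Mixing does not lower the cost:}
Fix $a\in\R^k$ and a progressive process $\lambda$ with values in $[0,1]$. Leave the other players' controls unchanged, and replace the coefficients $(f,L)$ of player $i$ by
\[
(1-\lambda_t)\,(f,L)(\cdot,\alpha^i_t,\cdot)+\lambda_t\,(f,L)(\cdot,a,\cdot).
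\]
Let $\bX^\lambda$, $m^\lambda$ and $J^\lambda$ be the resulting states, empirical measure and cost. We claim that $J^\lambda\ge J^0$.

Let $(v_t,\ell_t)$ be the value of the mixed coefficients along $\bX^\lambda$. Let $e_t(\cdot)$ be the expression in braces in \eqref{hidden}, formed with $(v_t,\ell_t)$ at $(x,\mu)=(X^{\lambda,i}_t,m^\lambda_t)$. Choose a dense sequence $(a_l)$ in $\R^k$, and let $\beta^r_t$ be the first minimizer of $e_t$ among $a_1,\dots,a_r$. Then $\beta^r$ is an admissible control. By \eqref{hidden}, $e_t(\beta^r_t)\downarrow0$ as $r\to\infty$. As $e_t(a_1)$ is integrable, $\E\int_0^Te_t(\beta^r_t)\,dt\to0$. By Gronwall's lemma, the states $\bX^{(r)}$ produced by the deviation $\beta^r$ satisfy $\E\sup_t|\bX^{(r)}_t-\bX^\lambda_t|^2\to0$.

To pass to the limit in the cost, put $\psi(\bx,a')=L(x^i,a',m^N_\bx)-H(x^i,0,m^N_\bx)\ge0$. Its gradient in $\bx$ is Lipschitz, with a constant $K$ independent of $a'$. Evaluating $\psi$ at $\bx-D_\bx\psi/K$ shows that $|D_\bx\psi|^2\le2K\psi$. Hence $\sqrt\psi$ is Lipschitz in $\bx$, uniformly in $a'$, and so
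\[
\limsup_r\E\int_0^T\psi(\bX^{(r)}_t,\beta^r_t)\,dt=\limsup_r\E\int_0^T\psi(\bX^\lambda_t,\beta^r_t)\,dt\le\E\int_0^T\big(\ell_t-H(X^{\lambda,i}_t,0,m^\lambda_t)\big)\,dt .
\]
The terms involving $H$ and $G$ converge in $L^1$, because these functions have Lipschitz gradients. The costs of the deviations $\beta^r$ thus have upper limit at most $J^\lambda$. Each is at least $J^0$ by the Nash property, which proves the claim.

\smallskip\noindent\textit{Step 3 - The first variation:}
Take $\lambda=\varepsilon1_Q$, with $Q$ a progressive set. Then $V=\bX^\lambda-\bX$ satisfies $\E\sup_t|V_t|^2\le C\varepsilon^2$. It\^o's formula for $\sum_jY^{ij}\cdot V^j$ and \eqref{adjoint} give
\begin{align*}
J^\lambda-J^0={}&\varepsilon\,\E\int_0^T1_Q\big[h(X^{\lambda,i},a,P^{ii},m^\lambda)-h(X^{\lambda,i},\alpha^i,P^{ii},m^\lambda)\big]\,dt\\
&+\E\int_0^T\big[\cH(\bX+V)-\cH(\bX)-D\cH(\bX)\cdot V\big]\,dt\\
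&+\E\big[\cG(\bX_T+V_T)-\cG(\bX_T)-D\cG(\bX_T)\cdot V_T\big].
\end{align*}
The last term is $O(\varepsilon^2)$. The quantity $\int_0^1|D\cH(\bX+sV)-D\cH(\bX)|\,ds$ tends to zero in measure and is at most $C(|V|+\sum_j|P^{ij}|)$. It therefore tends to zero in $L^2(dt\otimes d\bP)$, and the second term is $o(\varepsilon)$. Dividing by $\varepsilon$ and using Step 2, we find
\[
\E\int_0^T1_Q\big[h(X^i,a,P^{ii},m^N)-h(X^i,\alpha^i,P^{ii},m^N)\big]\,dt\ge0 .
\]
Since $Q$ is arbitrary, the bracket is nonnegative almost everywhere. This holds simultaneously for all $a$ in a countable dense set, and hence for all $a$. So $\alpha^i$ minimizes $h(X^i,\cdot,P^{ii},m^N)$, whose only minimizer is $\ha(\Theta^{N,i},m^N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARY} S. Ahuja, W. Ren and T.-W. Yang, \emph{Forward-backward stochastic differential equations with monotone functionals and mean field games with common noise}, arXiv:1611.04680.

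\bibitem{BH} E. Bayraktar and H. Horikawa, \emph{Quantitative convergence rates for extended mean field games with volatility control}, arXiv:2601.07028.

\bibitem{BB} R. Bonalli and B. Bonnet, \emph{First-order Pontryagin maximum principle for risk-averse stochastic optimal control problems}, arXiv:2204.03036.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic theory of mean field games with applications I}, Springer, 2018.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, \emph{Weak quantitative propagation of chaos via differential calculus on the space of measures}, arXiv:1901.02556.

\bibitem{CLRW} F. Chen, Y. Lin, Z. Ren and S. Wang, \emph{Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics}, arXiv:2307.02168.

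\bibitem{CJR} M. Cirant, J. Jackson and D. F. Redaelli, \emph{A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

\bibitem{Fischer} M. Fischer, \emph{On the connection between symmetric $N$-player games and mean field games}, Ann. Appl. Probab. 27 (2017).

\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50 (2022).

\bibitem{GY} S. Geiss and J. Ylinen, \emph{Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs}, arXiv:1409.5322.

\bibitem{HP} Y. Hu and S. Peng, \emph{Solution of forward-backward stochastic differential equations}, Probab. Theory Related Fields 103 (1995).

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

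\bibitem{JM} J. Jackson and A. R. M\'esz\'aros, \emph{Quantitative convergence for displacement monotone mean field games of controls}, arXiv:2507.17014.

\bibitem{JT} J. Jackson and L. Tangpi, \emph{Quantitative convergence for displacement monotone mean field games with controlled volatility}, Math. Oper. Res. 49 (2024), 2527--2564. Our numbering and comments refer to the version arXiv:2304.04543.

\bibitem{JoTse} B. Jourdain and A. Tse, \emph{Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting particle systems}, arXiv:2002.01458.

\bibitem{Lacker} D. Lacker, \emph{A general characterization of the mean field limit for stochastic differential games}, Probab. Theory Related Fields 165 (2016).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

\bibitem{LT} M. Lauri\`ere and L. Tangpi, \emph{Convergence of large population games to mean field games with interaction through the controls}, SIAM J. Math. Anal. 54 (2022).

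\bibitem{MM} A. R. M\'esz\'aros and C. Mou, \emph{Mean field games systems under displacement monotonicity}, SIAM J. Math. Anal. 56 (2024).

\bibitem{Peng} S. Peng, \emph{A general stochastic maximum principle for optimal control problems}, SIAM J. Control Optim. 28 (1990).

\bibitem{PW} S. Peng and Z. Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. 37 (1999).

\bibitem{RSZ} C. Reisinger, W. Stockinger and Y. Zhang, \emph{Path regularity of coupled McKean--Vlasov FBSDEs}, arXiv:2011.06664.

\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\end{thebibliography}

\end{document}
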